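\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\eps}{\epsilon}
\newcommand{\tilX}{{\widetilde X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
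\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}

\title{Odd Kn\"orrer periodicity by expanding a differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crossley has shown that matrix factorizations on a branched double cover
$\{y^2=f\}$ are equivalent to matrix factorizations on a line bundle, with
$fq^2$ added to the superpotential. We give a short proof. The main point is
that a differential on a sheaf pulled back to the double cover is the same
thing as a matrix factorization on the line bundle. No inverse functor or
resolution of the diagonal is needed, and neither the base nor the cover has
to be smooth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Adding two squares to a superpotential does not change its category of matrix
factorizations \cite{Kn}, but adding one square does. Crossley \cite{Cr}
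observed that when the new variable has odd degree, the change has a geometric
description:
\begin{equation*}
    \MF_{|q|=1}(\A^1,q^2)\simeq D^b(\text{two points}).
\end{equation*}
He proved that this persists in families, where $q^2$ becomes $fq^2$ and the
two points become the double cover $\tau:\tilX=\{y^2=f\}\to X$.

We give a simpler proof of his theorem. If $\E$ is a sheaf on $X$, then any
operator on $\tau^*\E$ has a unique expansion $d+by$, where $d$ and $b$ are
operators on $\E$. Its square is
\begin{equation}\label{eqn:idea}
    (d+by)^2=(d^2+fb^2)+(db+bd)\,y.
\end{equation}
Hence it squares to a function $w$ on $X$ exactly when $d$ anticommutes with
$b$ and $d^2=w-fb^2$. After a sign twist which turns $b$ into a coordinate $q$,
these are the equations defining a matrix factorization of $w+fq^2$. So the two
sides have the same objects, provided that we use only pulled-back sheaves on
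$\tilX$. What remains is to remove this proviso and to compare morphisms. Each
of these follows from the fact that an injective subsheaf splits off.

\subsection{Statements}
Let $(X,w)$ be an evenly-graded Landau--Ginzburg model (\S\ref{sec:def}), let
$L$ be an equivariant line bundle on $X$, and let $f$ be an invariant section
of $L^2$. Write $\tilX=\{y^2=f\}\subset\Tot L$, and let $q$ be the fiber
coordinate on $\Tot(L^{-1}[1])$.

\begin{introtheorem}[Theorem \ref{thm:main}]\label{thm:intro}
There is an equivalence
\begin{equation*}
    \MF(\Tot(L^{-1}[1]),\,w+fq^2)\simeq\MF(\tilX,w).
\end{equation*}
\end{introtheorem}

For smooth $X$ and $\tilX$ this is the main theorem of \cite{Cr}, in its full
form \cite[Theorem 3.5]{Cr}. When $w=0$ and the gradings on $X$ and $L$ are
trivial, the right-hand side is $D^b(\tilX)$.

\begin{introcorollary}[Corollary \ref{cor:root}]
For the root stack $\sqrt{f/X}=[\tilX/\Z_2]$ there is an equivalence
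\begin{equation*}
    \MF([\Tot(L^{-1}[1])/\Z_2],\,w+fq^2)\simeq\MF(\sqrt{f/X},w).
\end{equation*}
\end{introcorollary}

The case $w=0$ with trivial gradings is \cite[Corollary 3.4]{Cr}, and the
general case is anticipated there.

\subsection{Earlier work}
The proof in \cite{Cr} constructs an adjoint pair of curved bimodules and
computes both of their composites. One composite is identified with an infinite
periodic resolution of the diagonal of $\tilX$ over $X$, and the other with a
Koszul resolution of the diagonal of the line bundle. We use only one functor,
which up to a twist and signs is Crossley's right adjoint, and neither
composite appears. Our only background results are that injective objects
compute the derived category and that the coherent objects generate its compact
objects. Both are also quoted in \cite{Cr}.

The ingredients are familiar from Koszul duality. Reading off a module
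structure from the coefficients of a differential is how one identifies modules
over a polynomial ring with linear complexes over an exterior algebra
\cite[Proposition 2.1]{EFS}. It also underlies the use of twisted comodules,
whose retracts are the injective objects, in \cite[\S6]{P1} and \cite{BL}. When
$X$ is a point, Theorem \ref{thm:intro} is essentially a case of Positselski's
non-conilpotent Koszul duality \cite[\S6.7]{P1}. The link between quadratic
superpotentials and Clifford algebras goes back to \cite{BEH}; see \cite{Te}
for non-degenerate families. Our contribution is to use \eqref{eqn:idea},
together with an Eilenberg swindle, in place of the computation of the unit and
counit.

\subsection*{Outline}
Conventions are fixed in \S\ref{sec:odd}, the proof is in \S\ref{sec:thm}, and
\S\ref{sec:ex} has two examples. We work over $\C$. Stacks are noetherian, as
is implicit in \cite{Cr}.

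\section{Odd matrix factorizations}\label{sec:odd}

\subsection{Definitions}\label{sec:def}
We use $\Z$-gradings. For the $\Z_2$-graded version, replace $\C^*$ by $\Z_2$
throughout.

\begin{definition}
A \emph{Landau--Ginzburg model} $(Y,W)$ is an algebraic stack $Y$ with a
$\C^*$-action and a function $W$ of weight 2. It is \emph{evenly-graded} if the
action factors through $\C^*/\{\pm1\}$.
\end{definition}

By a \emph{sheaf} we always mean a $\C^*$-equivariant quasi-coherent sheaf. We
put $\E[n]=\E\otimes\chi^n$, where $\chi$ is the standard character, and write
$\Hom^n_Y(\E,\E')$ for the space of equivariant maps $\E\to\E'[n]$.

\begin{definition}
A \emph{matrix factorization} is a sheaf $\E$ with a map $d\in\Hom^1_Y(\E,\E)$
such that $d^2=W$. It is \emph{coherent} or \emph{injective} if the sheaf $\E$
is. Matrix factorizations form a dg-category, with differential
\begin{equation*}
    \partial\varphi=d'\varphi-(-1)^n\varphi d,
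    \qquad \varphi\in\Hom^n_Y(\E,\E').
\end{equation*}
The \emph{acyclic} objects are those generated from totalizations of short
exact sequences by shifts, cones, homotopy equivalences and direct sums. The
quotient by the acyclic objects is $\MF_\qc(Y,W)$, and the thick subcategory
generated by the coherent objects is $\MF(Y,W)$.
\end{definition}

\begin{example}\label{ex:triv}
For any sheaf $\M$, let $T(\M)$ be $\M\oplus\M[-1]$ with differential
$\left(\begin{smallmatrix}0&W\\1&0\end{smallmatrix}\right)$. This is a matrix
factorization, and it is contracted by the homotopy
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
\end{example}

\subsection{Injective and compact objects}
We need two standard facts.

\begin{theorem}[{\cite[\S\S5, 9]{P2}; see also \cite[Theorem 0.2]{PS}}]
\label{thm:std}
Let $(Y,W)$ be a Landau--Ginzburg model.
\begin{enumerate}
\item[(i)] Every object of $\MF_\qc(Y,W)$ is isomorphic to an injective matrix
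factorization. If $\E'$ is injective, then the complex
$\Hom^\bullet_Y(\E,\E')$ computes the morphisms from $\E$ to $\E'$ in
$\MF_\qc(Y,W)$.
\item[(ii)] The compact objects of $\MF_\qc(Y,W)$ are the objects of
$\MF(Y,W)$.
\end{enumerate}
\end{theorem}

For rings and schemes these are in \cite{P1}, \cite{LiP} and \cite{EP}. The
general statements cited above apply to any dg-category with direct sums,
shifts and cones whose closed degree zero morphisms form a locally noetherian
Grothendieck category. This hypothesis holds here. Sheaves on a noetherian
stack form such a category \cite[Proposition 15.4]{LMB}, kernels and colimits
of matrix factorizations are computed on underlying sheaves, and a coherent
subsheaf $\M$ of a matrix factorization lies in the coherent subobject
$\M+d\M$.

\begin{remark}
In \cite{Cr} the stack $Y$ is smooth, and infinite direct sums are not used in
defining acyclic objects. Statements (i) and (ii) are quoted there for that
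convention \cite[Remark 2.17, Definition 2.18]{Cr}, and the proof in
\S\ref{sec:thm} reads the same with either one. The two conventions agree when
sheaves on $Y$ have finite homological dimension, as on a smooth variety
\cite[\S8]{P2}.

In fact they give the same category $\MF(Y,W)$ on any noetherian stack. Every
acyclic object is a filtered colimit of coherent objects which are acyclic in
the finite sense \cite[\S8]{PS}. So any closed map to it from a coherent object
factors through one of these, and morphisms out of coherent objects agree in
the two quotients. Both quotients are idempotent complete: if $e$ is an
idempotent on $\E$ and $s$ is the shift of summands of $\E^{\oplus\N}$, then
the cone of $se+(1-e)$ is an image of $e$. Hence the two thick closures agree.
\end{remark}

\section{Main theorem}\label{sec:thm}

Fix an evenly-graded model $(X,w)$, an equivariant line bundle $L$, and an
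invariant section $f$ of $L^2$. We have two affine morphisms
\begin{equation*}
    Y\coloneqq\Tot(L^{-1}[1])\xrightarrow{\ \pi\ }X
    \xleftarrow{\ \tau\ }\tilX\coloneqq\{y^2=f\}\subset\Tot L,
\end{equation*}
and we omit pullbacks when writing functions. The equivalence will be
$\tau^*\pi_*$ on underlying sheaves, with a modified differential.

\subsection{Technicalities}
We first describe both sides in terms of sheaves on $X$. When composing maps
twisted by line bundles, we omit identity maps on the line bundles.

\subsubsection*{The line bundle}
Since $L$ has rank one, $\pi_*\O_Y=\Sym^\bullet(L[-1])$ is a tensor algebra. A
sheaf on $Y$ is therefore a sheaf $\E$ on $X$ together with an \emph{arbitrary}
map $q\in\Hom^1_X(\E,\E\otimes L^{-1})$, and morphisms on $Y$ are maps on $X$
commuting with $q$. A matrix factorization on $(Y,w+fq^2)$ is a triple
$(\E,d,q)$, with $d\in\Hom^1_X(\E,\E)$, such that
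\begin{equation}\label{eqn:mf}
    dq=qd \qquad\text{and}\qquad d^2=w+fq^2.
\end{equation}

\subsubsection*{The double cover}
Since $\tau_*\O_\tilX=\O_X\oplus L^{-1}$, each element of
$\Hom^n_\tilX(\tau^*\E,\tau^*\E')$ is uniquely of the form
\begin{equation}\label{eqn:expand}
    \alpha+\beta y,\qquad \alpha\in\Hom^n_X(\E,\E'),\quad
    \beta\in\Hom^n_X(\E,\E'\otimes L^{-1}).
\end{equation}
These compose by the rules that $y$ is central and $y^2=f$. For any sheaf $\F$
on $\tilX$, taking the coefficient of $y$ gives a bijection
\begin{equation}\label{eqn:frob}
    \Hom^0_\tilX(\F,\tau^*\E)\cong\Hom^0_X(\tau_*\F,\E\otimes L^{-1}),
\end{equation}
whose inverse sends $\beta$ to the map $x\mapsto\beta(xy)+\beta(x)y$. As
$\tau_*$ is exact, this shows that $\tau^*$ \emph{preserves injectives}. Taking
$\E=\tau_*\F\otimes L$ and $\beta=1$, it also shows that \emph{every sheaf on
$\tilX$ embeds in a pullback}.

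\subsubsection*{Signs}
Because $X$ is evenly-graded, $-1\in\C^*$ acts on every sheaf on $X$ by a
natural $\O_X$-linear involution $\eps$, compatible with tensor products. On
$L$ it is a locally constant sign. Let $c=1$ where this sign is $+1$, and
$c=\sqrt{-1}$ where it is $-1$. With $\eps$ acting only on the factors $\E$ and
$\E'$, naturality gives
\begin{equation}\label{eqn:signs}
    \eps\alpha=(-1)^n\alpha\eps,\qquad \eps q=-c^2q\eps
\end{equation}
for all $\alpha\in\Hom^n_X(\E,\E')$ and $q\in\Hom^1_X(\E,\E\otimes L^{-1})$.

\subsection{Statement and proof}

\begin{theorem}\label{thm:main}
The formula
\begin{equation*}
    \Psi(\E,d,q)=(\tau^*\E,\ d+by),\qquad b=c\,q\eps,
\end{equation*}
defines an equivalence $\MF_\qc(Y,w+fq^2)\simeq\MF_\qc(\tilX,w)$, which
restricts to an equivalence
\begin{equation*}
    \MF(Y,w+fq^2)\simeq\MF(\tilX,w).
\end{equation*}
\end{theorem}

\begin{proof}
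\emph{Step 1: the functor.}
Fix a sheaf $\E$ on $X$. By \eqref{eqn:expand}, every degree one endomorphism
of $\tau^*\E$ equals $d+by$, with $b=cq\eps$, for a unique pair $(d,q)$. By
\eqref{eqn:signs} we have $b^2=-q^2$ and $db+bd=c(dq-qd)\eps$, so
\begin{equation*}
    (d+by)^2=(d^2-fq^2)+c(dq-qd)\eps\,y.
\end{equation*}
This equals $w$ if and only if \eqref{eqn:mf} holds. Thus $\Psi$ is defined on
objects, and \emph{every matrix factorization on $(\tilX,w)$ whose underlying
sheaf is a pullback is isomorphic to one in the image of $\Psi$}.

Let $(\E,d,q)$ and $(\E',d',q')$ be matrix factorizations on $Y$, and let
$\alpha\in\Hom^n_X(\E,\E')$. Viewed as a map $\Psi\E\to\Psi\E'$, it has
differential
\begin{equation}\label{eqn:diff}
    \partial\alpha=\bigl(d'\alpha-(-1)^n\alpha d\bigr)+\delta(\alpha)\,y,
\end{equation}
where
\begin{equation*}
    \delta(\alpha)=b'\alpha-(-1)^n\alpha b=(-1)^nc\,(q'\alpha-\alpha q)\eps.
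\end{equation*}
The kernel of $\delta$ is $\Hom^\bullet_Y(\E,\E')$, so we get an inclusion of
complexes
\begin{equation}\label{eqn:incl}
    \Hom^\bullet_Y(\E,\E')\subset\Hom^\bullet_\tilX(\Psi\E,\Psi\E').
\end{equation}
This makes $\Psi$ a dg-functor. It is exact and commutes with direct sums, so
it preserves acyclic objects and descends to $\MF_\qc$.

\smallskip
\emph{Step 2: it is fully faithful.}
By Theorem \ref{thm:std}(i) we may assume that $\E'$ is injective on $Y$. It is
then injective on $X$, since $\pi$ is flat, so $\Psi\E'$ is injective on
$\tilX$. Hence it suffices to show that \eqref{eqn:incl} is a
quasi-isomorphism.

First, $\delta$ is surjective. Given
$\beta\in\Hom^{n+1}_X(\E,\E'\otimes L^{-1})$, the operator
$\left(\begin{smallmatrix}q'&\beta\\0&q\end{smallmatrix}\right)$ makes
$\E'[n]\oplus\E$ a sheaf on $Y$. This is an extension of $\E$ by the injective
sheaf $\E'[n]$, so it has a section $(\gamma,1)$. That the section commutes
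with $q$ means that $\beta=\gamma q-q'\gamma$. As $c$ and $\eps$ are
invertible, surjectivity of $\delta$ follows.

Now let $\varphi$ represent a cocycle in the quotient of \eqref{eqn:incl}, so
that $\partial\varphi$ has no $y$-term. Choose $\gamma$ such that
$\delta(\gamma)$ is the coefficient of $y$ in $\varphi$, and put
$\alpha=\varphi-\partial\gamma$. By \eqref{eqn:diff}, $\alpha$ has no $y$-term.
Neither does $\partial\alpha=\partial\varphi$, so $\delta(\alpha)=0$ and
$\alpha\in\Hom^\bullet_Y(\E,\E')$. Thus $\varphi=\partial\gamma$ in the
quotient, which therefore has no cohomology.

\smallskip
\emph{Step 3: it is essentially surjective.}
By Theorem \ref{thm:std}(i) it suffices to consider an injective matrix
factorization $\F$ on $\tilX$. Its underlying sheaf embeds in a pullback
$\tau^*\G$, and is a direct summand by injectivity. Put
$\M=\tau^*(\G^{\oplus\N})$. This has $\F^{\oplus\N}$ as a summand, so
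$\F\oplus\M\cong\M$ as sheaves. By Example \ref{ex:triv}, $\F$ is homotopy
equivalent to $\F\oplus T(\M)$, whose underlying sheaf
\begin{equation*}
    \F\oplus\M\oplus\M[-1]\cong\M\oplus\M[-1]
\end{equation*}
is a pullback. By Step 1, $\F$ is in the essential image of $\Psi$.

\smallskip
So $\Psi$ is an equivalence on $\MF_\qc$. An equivalence preserves compact
objects, and Theorem \ref{thm:std}(ii) gives the statement for $\MF$.
\end{proof}

\begin{remark}
Although the proof does not need it, the inverse can now be read off. By
\eqref{eqn:frob}, the left adjoint of $\tau^*\pi_*$ on sheaves is
$\F\mapsto\pi^*(\tau_*\F\otimes L)$. Give this sheaf the differential
$d_\F-c\,qy\eps$, with $\eps$ acting on the factor $\tau_*\F$. Then
\eqref{eqn:frob} respects differentials, since on both sides a map $\beta$ of
degree $n$ is sent to $d\beta-(-1)^n\beta d_\F+(-1)^nc\,q\beta y\eps$. The
resulting exact functor is left adjoint to $\Psi$, and hence inverse to it. Up
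to the twist by $L$ and sign conventions, it is the Fourier--Mukai transform
with kernel $(\O,yq)$ from \cite{Cr}.
\end{remark}

\subsection{Involutions}
Let $\Z_2$ act on $Y$ by $q\mapsto-q$ and on $\tilX$ by $y\mapsto-y$.

\begin{corollary}\label{cor:root}
There is an equivalence $\MF([Y/\Z_2],w+fq^2)\simeq\MF([\tilX/\Z_2],w)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the evenly-graded model $(X\times B\Z_2,w)$ and
the line bundle $L\boxtimes\mathrm{sgn}$, whose square is the pullback of
$L^2$. The two spaces in the theorem become $[Y/\Z_2]$ and $[\tilX/\Z_2]$.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples $X$ is a point and $w=0$.

\subsection{Two points}
Take $|y|=0$, $|q|=1$ and $f=1$, so that $c=1$. Consider the rank one matrix
factorizations $\E_\pm=(\C[q],\pm q)$ of $q^2$. The differential on
$\Psi\E_\pm$ is
\begin{equation*}
    q^n\longmapsto\bigl(\pm1+(-1)^ny\bigr)\,q^{n+1}.
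\end{equation*}
At the point $y=\pm1$ this complex is exact. At the point $y=\mp1$ its
cohomology is $\C$ in degree zero. So $\E_+$ and $\E_-$ go to the two
skyscraper sheaves on $\tilX$.

\subsection{A double point}
Take $|y|=1$, $|q|=0$ and $f=0$, so that $c=\sqrt{-1}$. Theorem \ref{thm:main}
gives
\begin{equation*}
    D^b(\A^1)\simeq\MF(\C[y]/y^2,0),
\end{equation*}
and sends the skyscraper sheaf at $q=\lambda$ to $\C[y]/y^2$ with differential
$\sqrt{-1}\,\lambda y$. For $\lambda\ne0$ this complex has no cohomology, but
it is not acyclic in the sense of \S\ref{sec:def}; compare \cite[\S3.3]{P1}.
Such objects account for the points away from the origin. This illustrates why,
with the present definitions, singular covers do not require the passage to a
formal neighbourhood of the zero section mentioned in \cite[Remark 3.6]{Cr}.

\end{document}
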